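# HYPOELLIPTIC ESTIMATES OF MAXIMAL ORDER FOR THE LANDAU EQUATION WITH LARGE DATA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a second order a priori estimate for the nonlinear, spatially inhomogeneous Landau equation with soft potentials, including the Coulomb case. Its constant depends only on the physical bounds: mass, second moments, entropy and entropy dissipation. We assume neither smallness nor any pointwise bound on the hydrodynamic fields, and the estimate applies to global renormalized solutions. Outside an exceptional set, whose size decays at a power rate, a solution coincides with a function having two derivatives in velocity, one along the transport field and $2/3$ in position. In particular, the $L\log L$ bound given by the entropy extends to these derivatives, and the logarithm is optimal.

## 1. Introduction

The Landau collision operator diffuses in velocity only. Smoothing in time and position has to come from its interaction with free transport, and one would like to know how strong this smoothing is. For linear operators modelled on the linearization at a Maxwellian, F. Hérau and K. Pravda-Starov [18] gave the sharp answer: the operator controls two derivatives in $v$ and $2/3$ of a derivative in $x$, with anisotropic weights. In this article we obtain estimates of the same orders for the nonlinear equation and for data of arbitrary size.

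Let $\Omega=(0,T)\times\mathbb R^3\times\mathbb R^3$, $z=(t,x,v)$, $Y=\partial_t+v\cdot\nabla_x$ and $\gamma\in[-3,0)$. The Landau equation is
$$
Yf=Q(f,f)=\bar a:\nabla_v^2f+\bar c f. \tag{1.1}
$$
Here $\bar a,\bar b,\bar c$ are the convolutions in $v$ of $f$ with
$$
a(w)=|w|^\gamma\big(|w|^2I-w\otimes w\big),\qquad b=\operatorname{div}a,\qquad c=-\operatorname{div}b\ge0 .
$$
The Coulomb case is $\gamma=-3$, where $c=8\pi\delta_0$. We set
$$
P=Y-\bar a:\nabla_v^2,\qquad P^*\phi=-Y\phi-\bar a:\nabla^2_v\phi-2\bar b\cdot\nabla_v\phi+\bar c\,\phi .
$$
The entropy dissipation, with $f_*=f(v_*)$ and derivatives taken in the sense of distributions, is
$$
\mathcal D(f)=2\iint|v-v_*|^\gamma\big|(v-v_*)\wedge(\nabla_v-\nabla_{v_*})\sqrt{ff_*}\,\big|^2dv\,dv_* .
$$
When it is finite, $\sqrt f\in H^1_{\rm loc}(\mathbb R^3_v)$ (Lemma 3.2). This gives a meaning to $\nabla_vf$ below.

We call $f\ge0$ an *admissible solution with constant $\Lambda$* if it has the following three properties.

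**(i)** The physical bounds hold:
$$
\operatorname*{ess\,sup}_{0<t<T}\iint f\big(1+|x|^2+|v|^2+|\log f|\big)dx\,dv+\int_0^T\!\!\int\mathcal D(f)\,dx\,dt\le\Lambda .
$$

**(ii)** For every $\beta\in C^2([0,\infty))$ which is concave, nondecreasing and constant near infinity, and every $0\le\phi\in C_c^\infty(\Omega)$,
$$
\int_\Omega\beta(f)P^*\phi\ \ge\ \int_\Omega\phi\,\big(\bar c f\beta'(f)-\beta''(f)\,\bar a\nabla_vf\cdot\nabla_vf\big).
$$

**(iii)** There is a nonnegative symmetric matrix-valued measure $\mathfrak m$ on $(0,T)\times\mathbb R^3$, of total mass at most $\Lambda$, such that
$$
\partial_t\!\int\! f\,dv+\operatorname{div}_x\!\int\! vf\,dv=0,\qquad \partial_t\!\int\! vf\,dv+\operatorname{div}_x\Big(\int v\otimes v\,f\,dv+\mathfrak m\Big)=0 .
$$

A smooth, rapidly decaying solution is admissible, with $\Lambda$ depending only on $T$ and on $\iint f_0(1+|x|^2+|v|^2+|\log f_0|)$. Whenever this integral is finite, global renormalized solutions with defect measure were constructed by C. Villani [23] and by R. Alexandre and C. Villani [1]. Inequality (ii) is their formulation of (1.1), and the difference between its two sides is the defect measure. These solutions inherit (i) and (iii) from the approximations $f_n$. As in [21], $\mathfrak m$ is the weak limit of $\int v\otimes v\,(f_n-f)\,dv$. Our proofs use nothing beyond (i)–(iii).

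The main result is the following estimate of Lusin type.

**Theorem 1.1.** *There is an exponent $N$, depending only on $\gamma$, with the following property. Let $f$ be an admissible solution and $R\ge2$. Then there is a continuous function $0\le g_R\le R$, compactly supported in $\Omega\cap\{|x|,|v|\le R\}$, such that*
$$
\int_{\{f\ne g_R\}}\min(f,1)\,dz\le\frac CR \tag{1.2}
$$
*and, for every $1<m<\infty$,*
$$
\|Yg_R\|_{L^m}+\|\nabla_v^2g_R\|_{L^m}+\big\||D_x|^{2/3}g_R\big\|_{L^m}\le C_mR^N . \tag{1.3}
$$
*The constants depend only on $\gamma$, $T$, $\Lambda$ and, in (1.3), on $m$.*

Because of the support condition, the weighted norms of $g_R$ considered in [18] are also bounded by a power of $R$.

The sets $\{f=g_R\}$, $R=2,4,8,\dots$, cover almost all of $\{f>0\}$, and weak derivatives vanish almost everywhere on level sets. We may therefore define $Yf=Yg_R$ and $\nabla^2_vf=\nabla_v^2g_R$ almost everywhere on $\{f=g_R\}$. These *approximate derivatives* do not depend on $R$, and they are the usual derivatives when $f$ is smooth.

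**Corollary 1.2.** *There is $p>0$, depending only on $\gamma$, such that every admissible solution has a measurable function $\Theta:\Omega\to[1,\infty]$ satisfying*
$$
|Yf|+|\nabla_v^2f|\le\Theta,\qquad \frac{|f(t,x,v)-f(t,x',v)|}{|x-x'|^{2/3}}\le\Theta(t,x,v)+\Theta(t,x',v),
$$
$$
\int_\Omega\min(f,1)\,\Theta^p\,dz+\int_\Omega f\log\Theta\,dz\le C(\gamma,T,\Lambda). \tag{1.4}
$$

Thus a classical solution satisfies
$$
\int_\Omega f\log\big(1+|\nabla_v^2f|+|Q(f,f)|\big)\,dz\le C
$$
up to and including a possible blow-up time. We also learn that, where $f>0$, the defect measure cannot be produced by oscillations of the velocity gradients.

**Corollary 1.3.** *Let $f_n$ and $f$ be admissible with the same constant, and let $f_n\to f$ in $L^1(\Omega)$. Then $\nabla_vf_n\to\nabla_vf$ in measure with respect to $f\,dz$.*

The form of (1.4) is dictated by the equation. The functions
$$
f_\varepsilon=|\log\varepsilon|^{-1}\varepsilon^{-3}\exp\big(-|x-tv|^2-\varepsilon^{-2}|v|^2\big)
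$$
are exact solutions, and their constant $\Lambda$ stays bounded as $\varepsilon\to0$. On the set $\{|x|\le1,\ |v|\le\varepsilon/4\}$, which carries a mass of order $|\log\varepsilon|^{-1}$, the Hessian $\nabla_v^2f_\varepsilon$ has size $|\log\varepsilon|^{-1}\varepsilon^{-5}$. Hence the logarithm in (1.4) cannot be replaced by a function of faster growth. Moreover the first bound in (1.4) fails for $p>3/5$, so an exponent below one is unavoidable.

Our exponent $p$ is very small, and the theorem does not settle the global regularity problem. We do not prove that $f$ is smooth on an open set, or that the defect measure vanishes. Nor do we prove that the approximate derivatives of a non-classical solution satisfy (1.1).

Let us compare with earlier work. Smoothness is known near equilibrium [16] and in the spatially homogeneous case [15]. For large inhomogeneous data it is known for short times, or under pointwise bounds on the hydrodynamic fields or on $f$ itself [9, 13, 14, 17]. Such bounds are not known to propagate, and for $\gamma\in(\sqrt3,2]$ singularities do form [4]. Without them, one has the strong compactness theorem of P.-L. Lions [20]. The closest quantitative result is that of D. Arsénio and N. Masmoudi [3], who obtained fractional Sobolev regularity of low order for renormalized solutions of the Boltzmann equation without cut-off. To our knowledge, Theorem 1.1 is the first unconditional estimate for (1.1) which reaches the orders of the linear theory.

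The statement has elliptic relatives: the $W^{2,\varepsilon}$ estimate of F.-H. Lin [19], the approximate second differentiability of potentials of measures (see [2]), and the almost everywhere convergence of gradients [5]. Those results concern uniformly elliptic operators with bounded coefficients. The matrix $\bar a$ is unbounded, and it degenerates near vacuum.

The proof has two parts. In Section 2 we construct the approximating function on a small cube, by solving a Kolmogorov equation whose right-hand side is a large multiple of the sign of the error. Using this sign as a multiplier, we bound the measure of the set where the error is not zero. This is a variant of the $L^1$ estimate of H. Brezis and W. Strauss [8]. We arrange it so that $\bar a$ has to be close to a constant only where $f$ is not too small.

In Section 3 we show that on this set $\bar a$ has a gain of integrability and a power modulus of continuity in mean. The gain comes from combining an entropy dissipation estimate in the spirit of L. Desvillettes [11] with the compensated integrability of D. Serre [22]. Two facts about admissible solutions are proved in the appendix (Section 4).

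## 2. A Lusin-type estimate for Fokker–Planck operators

We first explain the method for the Kolmogorov operator
$$
P_A=Y-A:\nabla_v^2,
$$
where $A\ge\theta I$ is a constant symmetric matrix and $\theta>0$. Suppose that $P_Au=\mu$ is a finite measure, and that $\psi$ solves $P_A\psi=\lambda\operatorname{sign}(u-\psi)$. Formally, Kato's inequality gives
$$
P_A|u-\psi|\le|\mu|-\lambda\mathbf 1_{\{u\ne\psi\}} .
$$
So $u=\psi$ outside a set of measure $O(1/\lambda)$, while $P_A\psi$ is bounded by $\lambda$. We shall make this rigorous for the rough operator $P$.

Let $E_A$ be the forward inverse of $P_A$. Its kernel vanishes for $t'\ge t$. For $t'<t$ it is a Gaussian probability density in $(x',v')$, bounded by $C_A(t-t')^{-6}$. Hence $E_A$ maps $C_c^\infty$ into $C^\infty$, and it maps $L^8(\mathcal Q)$ boundedly into $L^\infty$ for each cube $\mathcal Q\subset\mathbb R^7$.

We use the maximal estimate [6, 7, 10]: for $1<m<\infty$ and compactly supported $h\in L^m(\mathbb R^7)$,
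$$
\|\nabla_v^2E_Ih\|_{L^m}+\big\||D_x|^{2/3}E_Ih\big\|_{L^m}\le C_m\|h\|_{L^m}. \tag{2.1}
$$
The change of variables $(x,v)\mapsto(A^{1/2}x,A^{1/2}v)$ preserves $Y$. It therefore gives, with $C_m$ independent of $A$,
$$
\|YE_Ah\|_{L^m}+\theta\|\nabla_v^2E_Ah\|_{L^m}\le C_m\|h\|_{L^m}. \tag{2.2}
$$

In this section the equation enters only through the following form of Kato's inequality, proved in Lemma 4.1. For every smooth $\psi$ and every $0\le\phi\in C_c^\infty(\Omega)$,
$$
\int_{\{f\ge\psi\}}\phi\,P\psi\ \le\ \int\min(f,\psi)\,P^*\phi . \tag{2.3}
$$

**Proposition 2.1.** *Let $f$ be admissible, and let $\mathcal Q\subset\Omega$ be an open cube. Let $A\ge\theta I$, $0<2\eta\le k$, $\lambda>0$, $1<q<\infty$, and set $u=\max(2\eta,\min(f,k))$. There is a continuous function $2\eta\le\psi\le k$ such that*
$$
\|Y\psi\|_{L^m}+\theta\|\nabla_v^2\psi\|_{L^m}\le C_m\lambda|\mathcal Q|^{1/m},\qquad1<m<\infty, \tag{2.4}
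$$
*and, for every $\phi\in C_c^\infty(\mathcal Q;[0,1])$,*
$$
\int_{\{u\ne\psi\}}\phi\le\frac k\lambda\Big(2\|P^*\phi\|_{L^1}+\|P_A^*\phi\|_{L^1}\Big)+\frac{C_q}\theta|\mathcal Q|^{1-\frac1q}\|\bar a-A\|_{L^q(\mathcal Q\cap\{f\ge\eta\})}. \tag{2.5}
$$

We begin by constructing $\psi$.

**Lemma 2.2.** *There is $\sigma\in L^\infty(\mathcal Q)$, with $|\sigma|\le1$, such that $\psi=2\eta+\lambda E_A\sigma$ satisfies $2\eta\le\psi\le k$ and, almost everywhere in $\mathcal Q$,*
$$
\sigma=\operatorname{sign}(u-\psi)\ \text{ if }u\ne\psi,\qquad\sigma\le0\ \text{ if }u=2\eta,\qquad\sigma\ge0\ \text{ if }u=k . \tag{2.6}
$$

*Proof.* The unit ball of $L^\infty(\mathcal Q)$ is compact and metrizable in the weak-$*$ topology. If $\sigma_n\to\sigma$ in this topology, then $E_A\sigma_n\to E_A\sigma$ pointwise, because the kernel is integrable over $\mathcal Q$. For $\varepsilon>0$ the map
$$
\sigma\mapsto\tanh\big((u-2\eta-\lambda E_A\sigma)/\varepsilon\big)
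$$
is therefore continuous on this ball. By the Schauder–Tychonoff theorem it has a fixed point $\sigma_\varepsilon$.

Put $\psi_\varepsilon=2\eta+\lambda E_A\sigma_\varepsilon$. The function $\psi_\varepsilon-2\eta$ vanishes for early times. On bounded time intervals it lies in $L^2$, together with $Y\psi_\varepsilon$ and $\nabla_v^2\psi_\varepsilon$. Multiplying $P_A\psi_\varepsilon=\lambda\sigma_\varepsilon$ by $(\psi_\varepsilon-k)_+$ gives
$$
\tfrac12\|(\psi_\varepsilon-k)_+(t)\|_{L^2}^2\le\lambda\int_{\{t'<t\}}\sigma_\varepsilon(\psi_\varepsilon-k)_+\le0,
$$
since $u\le k$. So $\psi_\varepsilon\le k$, and in the same way $\psi_\varepsilon\ge2\eta$. It follows that $\sigma_\varepsilon$ has the last two properties in (2.6).

Let $\sigma$ be a weak-$*$ limit of $\sigma_\varepsilon$ along a sequence $\varepsilon\to0$. It keeps these two properties. Moreover $\psi_\varepsilon\to\psi$ pointwise, so $\sigma_\varepsilon\to\operatorname{sign}(u-\psi)$ wherever $u\ne\psi$. $\square$

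*Proof of Proposition 2.1.* Estimate (2.4) follows from (2.2). Choose $\sigma_n\in C_c^\infty(\mathcal Q)$ with $|\sigma_n|\le1$ and $\sigma_n\to\sigma$ almost everywhere. The smooth functions $\psi_n=2\eta+\lambda E_A\sigma_n$ converge uniformly to $\psi$, which is thus continuous. Also $\nabla_v^2\psi_n\to\nabla_v^2\psi$ in every $L^m$, $1<m<\infty$.

To prove (2.5), we may assume that its right-hand side is finite. Take $\varepsilon_n\to0$ with $\varepsilon_n>\|\psi_n-\psi\|_{L^\infty}$. In $\mathcal Q$, the indicator functions of $\{f\ge\psi_n-\varepsilon_n\}$ and $\{f\ge\psi_n+\varepsilon_n\}$ converge pointwise to those of
$$
F_1=\mathcal Q\cap\{f\ge\psi\}\quad\text{and}\quad F_2=\mathcal Q\cap\{f>\psi\}.
$$
For large $n$, all these sets lie in $\{f\ge\eta\}$. We apply (2.3) to $\psi_n\mp\varepsilon_n$ and use
$$
P\psi_n=\lambda\sigma_n+(A-\bar a):\nabla_v^2\psi_n .
$$
Passing to the limit, and using Hölder's inequality and (2.4), we obtain for $i=1,2$
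$$
\int_{F_i}\phi\sigma\le\frac k\lambda\|P^*\phi\|_{L^1}+\frac{C_q}\theta|\mathcal Q|^{1-\frac1q}\|\bar a-A\|_{L^q(\mathcal Q\cap\{f\ge\eta\})}. \tag{2.7}
$$

The set $\mathcal Q\cap\{u>\psi\}$ is contained in $F_2$, and on the rest of $F_2$ we have $u=k$. By (2.6),
$$
\int_{\{u>\psi\}}\phi\le\int_{F_2}\phi\sigma .
$$
The set $\mathcal Q\cap\{u<\psi\}$ is contained in $\mathcal Q\setminus F_1$, and on the rest of $\mathcal Q\setminus F_1$ we have $u=2\eta$. Hence
$$
\int_{\{u<\psi\}}\phi\le-\int_{\mathcal Q\setminus F_1}\phi\sigma=\int_{F_1}\phi\sigma-\frac1\lambda\int\psi\,P_A^*\phi .
$$
Adding these two inequalities and using (2.7) gives (2.5). $\square$

The last step controls $\{u<\psi\}$ without estimating $\bar a-A$ on that set. This matters, because we shall have no gain of integrability for $\bar a$ where $f$ is small.

## 3. Hypoelliptic estimates for the Landau equation

Throughout this section $f$ is admissible and $R\ge2$. The constants implicit in $\lesssim$ depend only on $\gamma,T,\Lambda$. Exponents written $O(1)$ depend only on $\gamma$. We set
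$$
\Omega_R=\{R^{-1}<t<T-R^{-1},\ |x|<R,\ |v|<R\},\qquad\eta=R^{-8},\qquad G=\Omega_R\cap\{f\ge\eta\}.
$$

Let $\nu=\max(\gamma+2,0)<2$. Since $|a(w)|\lesssim|w|^{-1}\mathbf 1_{|w|\le1}+\langle w\rangle^\nu$, Young's inequality gives
$$
\|a*h\|_{L^2(B_R)}\lesssim R^4\int|h|\langle v\rangle^\nu dv . \tag{3.1}
$$
Similarly, (i) implies
$$
\int_{\Omega_R}\big(|\bar a|+|\bar b|+\bar c\big)\,dz\lesssim R^{O(1)} . \tag{3.2}
$$

### 3.1. First estimates for the diffusion matrix

For $0<r\le1$, let $(\mathcal Q_j)$ be the family of those cubes $z_j+(-2r,2r)^7$, $z_j\in r\mathbb Z^7$, which are contained in $\Omega_R$. They have bounded overlap. The key step is the following.

**Proposition 3.1.** *There are $q\in(1,2)$ and $\kappa>0$, depending only on $\gamma$, and constant symmetric matrices $A_j\ge0$, such that*
$$
\sum_j|A_j|\,|\mathcal Q_j|\lesssim R^{O(1)},\qquad\sum_j\int_{\mathcal Q_j\cap G}|\bar a-A_j|^q\,dz\lesssim R^{O(1)}r^\kappa .
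$$

We introduce some functions of $(t,x)$. Let $G_{t,x}=\{v:(t,x,v)\in G\}$, and put
$$
s=\min(1,|G_{t,x}|),\qquad\rho=\int f\,dv,\qquad\mathcal T=\int(1,v)\otimes(1,v)\,f\,dv,
$$
$$
H=1+\int f\langle v\rangle^2dv+\mathcal D(f)+(\det\mathcal T)^{1/3}.
$$
By (i) and Lemma 4.2,
$$
\int_0^T\!\!\int_{B_R}H\,dx\,dt\lesssim R^3 . \tag{3.3}
$$

A cylinder of radius $d$ meets $B_R$ in a set of volume at most $2\pi Rd^2$. Choosing $d$ so that this equals $s/2$, we find that
$$
\int_{G_{t,x}}|(v-v_*)\wedge\xi|^2dv_*\ge\frac{s^2}{8\pi R}|\xi|^2,\qquad v,\xi\in\mathbb R^3. \tag{3.4}
$$

#### 3.1.1. Gain of integrability

In the next two lemmas, $(t,x)$ is a fixed point at which $H$ is finite.

**Lemma 3.2.** *We have $\sqrt f\in H^1_{\rm loc}(\mathbb R^3_v)$. If $s>0$ and $L\ge R$, then*
$$
\|f\|_{L^3(B_L)}\lesssim(L/s)^{28}\,H\log^2(2+H). \tag{3.5}
$$

*Proof.* We may assume $\rho>0$. Write $w=v-v_*$ and $W=w\wedge(\nabla_v-\nabla_{v_*})\sqrt{ff_*}$. Since $\gamma<0$, we have $W\in L^2_{\rm loc}$. For $0\le\chi\in C_c^\infty$,
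$$
\int W\chi(v_*)\,dv_*=\Big(\int w\,\chi_*\sqrt{f_*}\,dv_*\Big)\wedge\nabla\sqrt f+\sqrt f\int\sqrt{f_*}\;w\wedge\nabla\chi(v_*)\,dv_* .
$$
So $(v-v_\chi)\wedge\nabla\sqrt f\in L^2_{\rm loc}$, where $v_\chi$ is the barycenter of $\chi\sqrt f$. The support of $f$ is not contained in a line, so we can choose three barycenters $v_1,v_2,v_3$ which are not aligned. The smooth matrix
$$
\sum_{i=1}^3\big(|v-v_i|^2I-(v-v_i)\otimes(v-v_i)\big)
$$
is then everywhere invertible, and it maps $\nabla\sqrt f$ into $L^2_{\rm loc}$. This proves the first assertion.

We can now expand $W$ pointwise. Dropping a nonnegative term,
$$
\frac{|W|^2}{1+f_*}\ge\frac{f_*}{1+f_*}\big|w\wedge\nabla\sqrt f\big|^2-\sqrt f\,\big(w\wedge\nabla\sqrt f\big)\cdot\big(w\wedge\nabla_{v_*}\log(1+f_*)\big).
$$
Take a cutoff $\chi$ equal to $1$ on $B_R$, supported in $B_{2R}$, with $|\nabla\chi|\le1$. Multiply by $\chi(v_*)$, integrate over $B_L\times\mathbb R^3$, and set $J=\int_{B_L}|\nabla\sqrt f|^2$.

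The left-hand side contributes at most $CL^3\mathcal D(f)$. By (3.4), the first term on the right contributes at least $\eta s^2J/(16\pi R)$. In the last term we integrate by parts in $v_*$. By the Cauchy–Schwarz and Jensen inequalities, its modulus is at most
$$
CL^2\sqrt{\rho J}\int_{B_{2R}}\log(1+f)\,dv\le CL^5\sqrt{\rho J}\,\log(1+\rho).
$$
Since $R/\eta\le L^9$, we obtain
$$
J\lesssim L^{12}s^{-2}\mathcal D(f)+L^{28}s^{-4}\rho\log^2(1+\rho).
$$
The Sobolev inequality $\|f\|_{L^3(B_L)}\lesssim J+\rho$ gives (3.5). $\square$

This bound keeps the mass from concentrating near a plane in velocity space. The determinant of $\mathcal T$ is then superlinear in $\rho$, which yields the following improvement of the trivial bound $\rho\le H$.

**Lemma 3.3.** *If $s>0$, then $\rho\lesssim(R/s)^{66}H^{1-\delta}$, with $\delta=1/200$.*

*Proof.* We may assume $\rho\ge H^{1-\delta}$. Let $L=RH^{\delta/2}$. The mass outside $B_L$ is at most $H/L^2\le\rho/4$. Define
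$$
d=\frac1{2\pi L^2}\Big(\frac{\rho}{4\|f\|_{L^3(B_L)}}\Big)^{3/2}.
$$
By Hölder's inequality, the part of $B_L$ within distance $d$ of any given plane carries a mass at most $\rho/4$. So at least half of the mass lies at distance at least $d$ from that plane. If $\bar v$ denotes the mean velocity, it follows that
$$
\det\mathcal T=\rho\,\det\int(v-\bar v)\otimes(v-\bar v)f\,dv\ge\rho\,(\rho d^2/2)^3 .
$$
Thus $\rho^{4/3}\le2Hd^{-2}$.

By (3.5), $\|f\|_{L^3(B_L)}/\rho\lesssim(R/s)^{28}H^{16\delta}$, and therefore $d^{-1}\lesssim(R/s)^{44}H^{25\delta}$. We conclude that $\rho\lesssim(R/s)^{66}H^{\frac34(1+50\delta)}$, and the last exponent is smaller than $1-\delta$. $\square$

**Lemma 3.4.** *There is $q_0\in(1,8/5]$, depending only on $\gamma$, such that $\int_G|\bar a|^{q_0}dz\lesssim R^{O(1)}$.*

*Proof.* Interpolating between Lemma 3.3 and $\rho\le H$ gives $s^{1/8}\rho\lesssim RH^{1-\delta/528}$. Since $\int f\langle v\rangle^\nu dv\le\rho^{1-\nu/2}H^{\nu/2}$, we deduce
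$$
s^{1/8}\int f\langle v\rangle^\nu dv\lesssim RH^{1/q_0},\qquad\frac1{q_0}=1-\Big(1-\frac\nu2\Big)\frac\delta{528}.
$$
We have $|G_{t,x}|\lesssim R^3s$ and $1/q_0-1/2\ge1/8$. By Hölder's inequality and (3.1),
$$
\|\bar a\|_{L^{q_0}(G_{t,x})}\le|G_{t,x}|^{\frac1{q_0}-\frac12}\|\bar a\|_{L^2(B_R)}\lesssim R^{O(1)}H^{1/q_0}.
$$
It remains to raise this to the power $q_0$ and use (3.3). $\square$

#### 3.1.2. Regularity in time and position

We need a velocity averaging lemma of the type proved in [12]. We include the proof in order to follow the dependence on the support. Write $y=(t,x)$ and $\mathbf v=(1,v)$.

**Lemma 3.5.** *Let $M\ge2$, and let $U$ be supported in $\Omega_{2M}$. Assume that $YU=\sum_{|\alpha|\le2}\partial_v^\alpha\mu_\alpha$, where the $\mu_\alpha$ are measures supported in $\Omega_{2M}$, and that $\|U\|_{L^\infty}+\sum\|\mu_\alpha\|\le K$. Then, for smooth $\varphi$, the average $V=\int U\varphi(v)\,dv$ satisfies*
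$$
\|V(\cdot+h)-V\|_{L^1(\mathbb R^4)}\lesssim M^{O(1)}K\|\varphi\|_{C^2(B_{2M})}|h|^{1/7}.
$$

*Proof.* Normalize $K=\|\varphi\|_{C^2(B_{2M})}=1$. For $0<\tau\le1$ we have $U=U_1+U_2$, where
$$
U_1=\frac1\tau\int_0^\tau U(y-\ell\mathbf v,v)\,d\ell,\qquad U_2=\int_0^\tau\Big(1-\frac\ell\tau\Big)(YU)(y-\ell\mathbf v,v)\,d\ell .
$$
Let $(\Delta_i)_{i\ge0}$ be an inhomogeneous Littlewood–Paley decomposition in $y$, with dual variable $\xi=(\xi_t,\xi_x)$.

The Fourier multiplier defining $U_1$ is bounded by $\min(1,2/|\tau\xi\cdot\mathbf v|)$. The integral of the square of this bound over $B_{2M}$ is $O(M^3/(\tau|\xi|))$. To see this, integrate in the direction of $\xi_x$ if $|\xi_x|\ge|\xi|/(10M)$, and use $|\xi\cdot\mathbf v|\ge|\xi|/2$ otherwise. Hence, for $i\ge1$,
$$
\Big\|\Delta_i\int U_1\varphi\,dv\Big\|_{L^2}\lesssim M^{O(1)}(\tau2^i)^{-1/2}.
$$

In $U_2$ we write $(\partial_v^\alpha\mu_\alpha)(y-\ell\mathbf v,v)=(\partial_v+\ell\partial_x)^\alpha[\mu_\alpha(y-\ell\mathbf v,v)]$ and integrate by parts in $v$. This gives
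$$
\Big\|\Delta_i\int U_2\varphi\,dv\Big\|_{L^1}\lesssim\tau(1+\tau2^i)^2 .
$$

With $\tau=2^{-5i/7}$ we get $\|\Delta_iV\|_{L^1+L^2}\lesssim M^{O(1)}2^{-i/7}$, a bound which is trivial for $i=0$. Multiplying by $\min(1,2^i|h|)$ and summing proves the claim in the norm of $L^1+L^2$. Finally, $V(\cdot+h)-V$ is supported in a set of measure $O(M^3)$, so the claim holds in $L^1$. $\square$

#### 3.1.3. Proof of Proposition 3.1

Fix $q\in(1,q_0)$. Let $L\ge R$ and $M=L^{89}$. Choose a cutoff $\zeta\in C_c^\infty(\Omega_{2M};[0,1])$, equal to $1$ on $\Omega_M$, whose derivatives of order at most two are $O(M^2)$. Choose also $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ near the origin. We set
$$
U=\zeta\min(f,M),\qquad a_M(w)=\big(1-\chi(Mw)\big)a(w),\qquad\bar a_M=a_M*_vU .
$$
Then $0\le\bar a_M\le\bar a$. We let $A_j$ be the mean of $\bar a_M$ over $\mathcal Q_j$. The first estimate of the proposition follows from (3.2).

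*Truncation error.* Put $\epsilon=1-\nu/2\in(0,1]$. Let $G'$ be the part of $G$ where $s<1/L$ or $H>L^\epsilon$. By (3.3), $|G'|\lesssim R^6L^{-\epsilon}$. Lemma 3.4 then gives
$$
\int_{G'}|\bar a-\bar a_M|^q\le\int_{G'}|\bar a|^q\lesssim R^{O(1)}L^{-\epsilon(1-q/q_0)}.
$$
At the other points $(t,x)$, (3.5) gives $\|f\|_{L^3(B_L)}\lesssim L^{58}$. On $B_L$ we have $f-U=(f-M)_+\le f^3/M^2$. Therefore
$$
\int(f-U)\langle v\rangle^\nu dv\lesssim L^{\nu-2}H+L^2L^{174}M^{-2}\lesssim L^{-\epsilon}.
$$
In addition, $|(a-a_M)*U|\le M\|a-a_M\|_{L^1}\lesssim M^{-1}$. By (3.1), $\|\bar a-\bar a_M\|_{L^2(B_R)}\lesssim R^4L^{-\epsilon}$ at these points. Altogether,
$$
\int_G|\bar a-\bar a_M|^q\,dz\lesssim R^{O(1)}L^{-\epsilon(1-q/q_0)}. \tag{3.6}
$$

*Oscillation of $\bar a_M$.* Let $f_M=\min(f,M)$. By (2.3) with $\psi\equiv M$, the distribution $\mu:\phi\mapsto\int f_MP^*\phi$ is a nonnegative measure. By its definition,
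$$
Yf_M=\mu+\sum_{i,l}\partial_{v_i}\partial_{v_l}(\bar a_{il}f_M)-2\operatorname{div}_v(\bar bf_M)-\bar cf_M .
$$
Estimate (3.2), with $2M$ in place of $R$, gives $\int\zeta\,d\mu\lesssim M^{O(1)}$. It follows that $U$ satisfies the hypotheses of Lemma 3.5 with $K\lesssim M^{O(1)}$.

We apply that lemma with $\varphi=a_M(v-\cdot)$ for each $v\in B_R$. On $\Omega_R$ we also have $|\bar a_M|+|\nabla_v\bar a_M|\lesssim M^{O(1)}$. Hence
$$
\sum_j\int_{\mathcal Q_j}|\bar a_M-A_j|^q\lesssim M^{O(1)}\sup_{|h|\le11r}\int_{\Omega_R\cap(\Omega_R-h)}|\bar a_M(z+h)-\bar a_M(z)|\,dz\lesssim L^{O(1)}r^{1/7}. \tag{3.7}
$$

We take $L=Rr^{-\kappa'}$, with $\kappa'>0$ small depending only on $\gamma$. The proposition follows from (3.6) and (3.7). $\square$

### 3.2. Proof of Theorem 1.1

Let $r=R^{-N_1}$, where $N_1\ge3$ will be chosen depending only on $\gamma$. Every lattice cube of side $4r$ which meets $\Omega_{R/2}$ then belongs to the family $(\mathcal Q_j)$. Put $\mathcal Q_j'=z_j+[-r,r]^7$. We choose smooth functions $0\le\chi_j,\phi_j\le1$, with derivatives of order $i$ bounded by $C_ir^{-i}$, such that:

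- $\chi_j$ is supported in $\mathcal Q'_j$, $\sum_j\chi_j\le1$ everywhere, and $\sum_j\chi_j=1$ on $\Omega_{R/2}$;
- $\phi_j\in C_c^\infty(\mathcal Q_j)$, and $\phi_j=1$ on $\mathcal Q_j'$.

Set $\theta=R^{-30}$. We call the index $j$ *good* if $A_j\ge\theta I$, and *bad* otherwise.

#### 3.2.1. The bad cubes

The part of $G$ where $s<R^{-4}$ has measure $O(R^{-1})$. On the rest of $G$, (3.4) gives
$$
\bar a\ge\eta\,(2R)^{-3}\frac{s^2}{8\pi R}\,I\ge2\theta I .
$$
If such a point lies in a bad cube $\mathcal Q_j$, then $|\bar a-A_j|\ge\theta$ there. By Proposition 3.1, the set $Z_1=G\cap\bigcup_{j\text{ bad}}\mathcal Q_j$ satisfies
$$
|Z_1|\lesssim R^{-1}+R^{O(1)}r^\kappa. \tag{3.8}
$$

#### 3.2.2. The good cubes

On each good cube we apply Proposition 2.1 with $A=A_j$, $k=R$, $\lambda=r^{-3}$ and $\phi=\phi_j$. We obtain functions $\psi_j$, all approximating the same $u=\max(2\eta,\min(f,R))$. By (3.2) and Proposition 3.1,
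$$
\sum_j\big(\|P^*\phi_j\|_{L^1}+\|P^*_{A_j}\phi_j\|_{L^1}\big)\lesssim R^{O(1)}r^{-2}.
$$
Let $Z_2=\bigcup_{j\text{ good}}\big(\mathcal Q_j'\cap\{u\ne\psi_j\}\big)$. We sum (2.5) over $j$, and use Hölder's inequality for sums together with Proposition 3.1. This gives
$$
|Z_2|\lesssim R^{O(1)}\big(r+r^{\kappa/q}\big). \tag{3.9}
$$
The exponents $O(1)$ in (3.8) and (3.9) do not depend on $N_1$. We can therefore fix $N_1$ so that $|Z_1|+|Z_2|\lesssim R^{-1}$.

#### 3.2.3. Conclusion

Define
$$
g_R=\sum_{j\text{ good}}\chi_j\psi_j .
$$
This function is continuous, has compact support in $\Omega_R$, and takes values in $[0,R]$. It equals $f$ at every point of $\Omega_{R/2}\setminus(Z_1\cup Z_2)$ where $2\eta\le f\le R$. By (i),
$$
\int_{\Omega\setminus\Omega_{R/2}}f\lesssim R^{-1},\qquad|\{f>R\}|\lesssim R^{-1},\qquad\int_{\Omega_R\cap\{f<2\eta\}}f\lesssim R^{-2}.
$$
This proves (1.2).

We next use (2.4), the bound $\psi_j\le R$, and the interpolation inequality
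$$
\|\nabla_v\psi_j\|_{L^m(\mathcal Q_j)}\le C_m\big(r\|\nabla_v^2\psi_j\|_{L^m(\mathcal Q_j)}+r^{-1}\|\psi_j\|_{L^m(\mathcal Q_j)}\big).
$$
They show that $Y(\chi_j\psi_j)$ and $\nabla_v^2(\chi_j\psi_j)$ have $L^m$ norms at most $C_mR^{O(1)}|\mathcal Q_j|^{1/m}$. Since the cubes have bounded overlap, this bounds the first two terms of (1.3). The third is bounded by (2.1), because $g_R=E_I(P_Ig_R)$. The proof of Theorem 1.1 is complete. $\square$

### 3.3. Proof of the corollaries

*Proof of Corollary 1.2.* Let $R$ range over $2,4,8,\dots$, and let $\mathcal M_x$ be the Hardy–Littlewood maximal operator in $x$. Put
$$
h_R=|Yg_R|+|\nabla_v^2g_R|+\mathcal M_x\big(|D_x|^{2/3}g_R\big).
$$
By (1.3), $\|h_R\|_{L^2}\lesssim R^N$. Outside a null set, the classical pointwise estimate for Riesz potentials gives
$$
|g_R(t,x,v)-g_R(t,x',v)|\le C|x-x'|^{2/3}\big(h_R(t,x,v)+h_R(t,x',v)\big).
$$

For the finite measure $\min(f,1)\,dz$, the set $X_R=\{f\ne g_R\}\cup\{h_R>R^{N+1}\}$ has size $O(R^{-1})$. Let $R(z)\le\infty$ be the smallest $R$ such that $z\notin X_{R'}$ for all $R'\ge R$. Summing a geometric series shows that $\{R(z)>R\}$ also has size $O(R^{-1})$.

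Set $\Theta=C_0R(z)^{N+1}$ with $C_0$ a large absolute constant, and $\Theta=\infty$ on the null sets discarded above. The two pointwise bounds follow. For the second, use $g_R$ with $R$ the larger of the values of $R(z)$ at the two points. Moreover $\int\min(f,1)\Theta^p\lesssim1$ for any fixed $0<p<1/(N+1)$.

Finally, distinguishing the cases $f\ge\Theta^{p/2}$ and $f<\Theta^{p/2}$, we have
$$
f\log\Theta\le\frac2p\big(f\log_+f+\min(f,1)\,\Theta^p\big).
$$
This completes the proof of (1.4). $\square$

*Proof of Corollary 1.3.* Fix $R$, and let $g_n$ be the function associated with $f_n$ by Theorem 1.1. Splitting at the level $\sqrt R$ and using (i) and (1.2), we get
$$
\int_{\{f_n\ne g_n\}}f_n\lesssim\frac1{\log R}.
$$

The $g_n$ have a common compact support in $\mathbb R^7$. By (1.3) and the inequality $|\xi_t|\le|\xi\cdot\mathbf v|+R|\xi_x|$, they are bounded in $H^{2/3}(\mathbb R^7)$. So any subsequence has a further subsequence along which $g_n\to g$ in $L^2$ and almost everywhere, and $f_n\to f$ almost everywhere. Interpolating with the bound on $\nabla_v^2g_n$ shows that $\nabla_vg_n\to\nabla_vg$ in $L^2$.

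By Fatou's lemma, $\int_{\{f\ne g\}}f\lesssim1/\log R$. Almost everywhere outside $\{f_n\ne g_n\}\cup\{f\ne g\}$, we have $\nabla_v(f_n-f)=\nabla_v(g_n-g)$. Since $f_n\to f$ in $L^1$, it follows that for every $\varepsilon>0$
$$
\limsup_{n\to\infty}\int_{\{|\nabla_v(f_n-f)|>\varepsilon\}}f\,dz\lesssim\frac1{\log R}.
$$
We let $R\to\infty$. $\square$

## 4. Appendix on admissible solutions

We prove here the two consequences of (ii) and (iii) that were used above.

**Lemma 4.1.** *Every admissible solution satisfies (2.3).*

*Proof.* Let $\beta_0$ be smooth and concave on $\mathbb R$, equal to $0$ on $[-\varepsilon,\infty)$, with slope $1$ on $(-\infty,-2\varepsilon]$. Let $\omega\ge0$ be a mollifier supported in $(-\varepsilon,\varepsilon)$, and put $\beta=\beta_0*\omega$.

For each $\ell\in\mathbb R$ we apply (ii) with the nonlinearity $\beta_0(\cdot-\ell)$ and the test function $\phi h$, where $h=\omega(\ell-\psi)$. We drop the nonnegative term $\bar cf\beta_0'$ and use the identity
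$$
P^*(\phi h)=hP^*\phi-\phi\,Yh-2\nabla_vh\cdot\operatorname{div}_v(\phi\bar a)-\phi\,\bar a:\nabla_v^2h .
$$
Integrating in $\ell$, and writing $\beta,\beta',\beta''$ for their values at $f-\psi$, we obtain
$$
\int\Big[\beta P^*\phi+\phi\beta'\big(Y\psi+\bar a:\nabla_v^2\psi\big)+2\beta'\nabla_v\psi\cdot\operatorname{div}_v(\phi\bar a)-\phi\beta''\,\bar a\nabla_v\psi\cdot\nabla_v\psi\Big]\ge-\int\phi\beta''\,\bar a\nabla_vf\cdot\nabla_vf .
$$
In particular, the right-hand side is finite.

For almost every $(t,x)$, the function $\beta'(f-\psi)$ is bounded and lies in $H^1_{\rm loc}(\mathbb R^3_v)$, by the first part of Lemma 3.2. At the same time $\bar a\in L^2_{\rm loc}$ and $\operatorname{div}_v\bar a\in L^1_{\rm loc}$. We may therefore integrate the third term by parts in $v$. The resulting terms are integrable over $\Omega$ by the Cauchy–Schwarz inequality. We find
$$
\int\big(\beta P^*\phi+\phi\beta'P\psi\big)\ge-\int\phi\beta''\,\bar a\nabla_v(f-\psi)\cdot\nabla_v(f-\psi)\ge0 .
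$$

As $\varepsilon\to0$, we have $\beta\to\min(f-\psi,0)$ and $\beta'\to\mathbf 1_{\{f<\psi\}}$, boundedly on the support of $\phi$. Adding the identity $\int\psi P^*\phi-\int\phi P\psi=0$ gives (2.3). $\square$

**Lemma 4.2.** *Every admissible solution satisfies $\int_0^T\!\int(\det\mathcal T)^{1/3}dx\,dt\le C(T,\Lambda)$.*

*Proof.* This is Serre's estimate. By [22, Theorem 2.3], every smooth, compactly supported field $S$ of nonnegative symmetric $4\times4$ matrices on $\mathbb R^4$ satisfies
$$
\int(\det S)^{1/3}\le C\|\operatorname{Div}S\|_{L^1}^{4/3}.
$$
By (iii), the tensor $\mathcal T+\operatorname{diag}(0,\mathfrak m)$ is divergence free. Let $\zeta=\zeta_1(t)\zeta_2(x)$ be a compactly supported cutoff with $\|\zeta_1'\|_{L^1}\le2$ and $|\nabla\zeta_2|\le1$. Take for $S$ a mollification of $\zeta\,(\mathcal T+\operatorname{diag}(0,\mathfrak m))$.

In $\operatorname{Div}S$, the factor $\partial_t\zeta$ multiplies only the mass and momentum densities, which are bounded in $L^\infty_tL^1_x$. Hence $\|\operatorname{Div}S\|_{L^1}\le C(T,\Lambda)$. Moreover $S$ dominates the mollification of $\zeta\mathcal T$, and the determinant is monotone on nonnegative matrices. We conclude by Fatou's lemma, first removing the mollification and then letting $\zeta\to1$. $\square$
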